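\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ET}{Eigenstep Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
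\title{Constructing finite frames from eigensteps in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite frame is often specified by the spectrum of its frame operator and the lengths of its vectors. Cahill, Fickus, Mixon, Poteet and Strawn showed how to build every frame with such data from its eigensteps, namely the interlacing spectra of its partial frame operators. For $N$ vectors in $M$ dimensions their algorithm takes on the order of $NM^3$ operations, and standard techniques for Cauchy matrices reduce this to about $NM^2$. In this paper, we determine the exponent of this construction. We show that it can be carried out in $O(NM^{\omega-1+\varepsilon})$ operations for every $\varepsilon>0$, where $\omega$ is the exponent of matrix multiplication. This holds over both the real and complex fields, and for all eigensteps, however degenerate. The same bound holds for bit operations, up to a polynomial in the number of digits and $\log N$. We then prove that a constant multiple of $NM^{\omega-1}$ arithmetic operations is necessary, even for unit norm tight frames. Finally, we show that all $MN$ eigensteps of a given frame can be approximated equally quickly.
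\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bbK$ denote $\bbR$ or $\bbC$, and let $M\leq N$. We identify a sequence $F=\set{f_n}_{n=1}^N$ in $\bbK^M$ with its \textit{synthesis operator}, the $M\times N$ matrix that has these vectors as columns. Its \textit{frame operator} is $FF^*=\sum_{n=1}^Nf_n^{}f_n^*$. The sequence is a \textit{frame} when this operator is invertible, and a \textit{unit norm tight frame} (UNTF) when $FF^*=\frac NM\rmI$ and each $f_n$ has length one. We write $\delta_1,\dotsc,\delta_M$ for the standard basis, and list spectra in nonincreasing order.

A basic design problem is to find those $F$ for which $FF^*$ has a given spectrum $\set{\lambda_m}_{m=1}^M$ and $\norm{f_n}^2=\mu_n$ for all $n$. The Schur-Horn Theorem~\cite{Horn:54} says that such an $F$ exists exactly when the spectrum, padded with zeros, majorizes $\set{\mu_n}_{n=1}^N$. Solutions can be found by applying plane rotations to a suitable initial matrix~\cite{DaviesH:00,DhillonHST:05}. An explicit parametrization of the whole solution set was found by Cahill, Fickus, Mixon, Poteet and Strawn~\cite{CahillFMPS:13}. Their parameters include the spectra $\set{\lambda_{n;m}}_{m=1}^M$ of the partial frame operators $S_n:=\sum_{n'=1}^nf_{n'}^{}f_{n'}^*$, which have the following properties.

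\begin{definition}
\label{def.eigensteps}
\textit{Eigensteps} for $\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$ are real numbers $\lambda_{n;m}$, where $0\leq n\leq N$ and $1\leq m\leq M$, such that $\lambda_{0;m}=0$ and $\lambda_{N;m}=\lambda_m$ for all $m$, and such that for all $n<N$,
\begin{equation*}
\lambda_{n+1;1}\geq\lambda_{n;1}\geq\lambda_{n+1;2}\geq\dots\geq\lambda_{n+1;M}\geq\lambda_{n;M},
\qquad
\sum_{m=1}^M(\lambda_{n+1;m}-\lambda_{n;m})=\mu_{n+1}.
\end{equation*}
\end{definition}

Theorems~2 and~7 of~\cite{CahillFMPS:13} construct every $F$ from its eigensteps and a sequence of block-diagonal unitary matrices. At most one column of each block affects the next frame vector. We therefore keep that column as a parameter and fill in the others with a Householder reflection, so that the input consists of only $O(MN)$ numbers. The result of~\cite{CahillFMPS:13} then reads as follows.

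\begin{ET}
The following process produces each $F$ with spectrum $\set{\lambda_m}_{m=1}^M$ and squared lengths $\set{\mu_n}_{n=1}^N$ exactly once, and produces nothing else.
\begin{itemize}
\item[\textup{A.}] Choose eigensteps, and let $D_n:=\diag(\lambda_{n;1},\dotsc,\lambda_{n;M})$.
\item[\textup{B.}] Let $U_0:=\rmI$. For $n=0,\dotsc,N-1$:
\begin{itemize}
\item[\textup{B.1}] Cancel the values common to $D_n$ and $D_{n+1}$, counting multiplicity. This leaves values $\beta_r$ of $D_n$ and $\gamma_r$ of $D_{n+1}$ with $\gamma_1>\beta_1>\dots>\gamma_R>\beta_R$. Let $i_r$ be the first position of $\beta_r$ in $D_n$, and $j_r$ the first position of $\gamma_r$ in $D_{n+1}$. Let $J_n$ send each $\delta_{j_r}$ to zero, and send the other $\delta_j$'s, in order, to the $\delta_i$'s with $i\notin\set{i_r}_{r=1}^R$.
\item[\textup{B.2}] Define $v_r,w_r>0$ by
\begin{equation}
\label{eq.vw}
v_r^2=-\frac{\prod_s(\beta_r-\gamma_s)}{\prod_{s\neq r}(\beta_r-\beta_s)},
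\qquad
w_r^2=\frac{\prod_s(\gamma_r-\beta_s)}{\prod_{s\neq r}(\gamma_r-\gamma_s)}.
\end{equation}
\item[\textup{B.3}] Choose unit vectors $z_r=z_{n;r}$ with $D_nz_r=\beta_rz_r$. Let $\sigma_r:=z_r(i_r)/\abs{z_r(i_r)}$, or $\sigma_r:=1$ if $z_r(i_r)=0$, and put
\begin{equation*}
x_n:=\sum_rv_rz_r,\qquad y_n:=\sum_rw_r\delta_{j_r},\qquad h_r:=\frac{z_r+\sigma_r\delta_{i_r}}{\sqrt{1+\abs{z_r(i_r)}}}.
\end{equation*}
\item[\textup{B.4}] Let $f_{n+1}:=U_nx_n$ and $U_{n+1}:=U_nQ_n$, where
\begin{equation}
\label{eq.Qn}
Q_n:=\sum_{r,s}\frac{v_rw_s}{\gamma_s-\beta_r}z_r^{}\delta_{j_s}^*+\Bigl(\rmI-\sum_rh_r^{}h_r^*\Bigr)J_n.
\end{equation}
\end{itemize}
\end{itemize}
Moreover, each $Q_n$ is unitary, $Q_n^*x_n^{}=y_n^{}$, and $S_n=U_n^{}D_n^{}U_n^*$.
\end{ET}

Since our formulation differs slightly from the original, we recall why it holds. Partial fractions give
\begin{equation}
\label{eq.partial fractions}
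\frac{\det(t\rmI-D_{n+1})}{\det(t\rmI-D_n)}=\prod_r\frac{t-\gamma_r}{t-\beta_r}=1-\sum_r\frac{v_r^2}{t-\beta_r}.
\end{equation}
Evaluating and differentiating at $\gamma_s$ gives $\sum_rv_r^2/(\gamma_s-\beta_r)=1$ and $\sum_rv_r^2/(\gamma_s-\beta_r)^2=w_s^{-2}$. So column $j_s$ of $Q_n$ is a unit eigenvector of $D_n+x_n^{}x_n^*$ with eigenvalue $\gamma_s$, and its inner product with $x_n$ is $w_s$. The matrix $\rmI-\sum_rh_r^{}h_r^*$ is unitary, commutes with $D_n$, and sends $\sigma_r\delta_{i_r}$ to $-z_r$. So the other columns of $Q_n$ are orthonormal eigenvectors of $D_n$ that are orthogonal to every $z_r$. Hence $D_n+x_n^{}x_n^*=Q_n^{}D_{n+1}^{}Q_n^*$. Conversely, if $D_n+xx^*$ has the spectrum of $D_{n+1}$, then~\eqref{eq.partial fractions} equals $1-x^*(t\rmI-D_n)^{-1}x$. Comparing residues gives $x=\sum_rv_rz_r$ for a unique choice of $z_r$'s.

Step~A was made explicit in~\cite{FickusMPS:13}, and its combinatorics is studied in~\cite{HagaP:16,KingS:25}. Eigensteps have been used to prove results on the connectivity of frame spaces and on full spark frames~\cite{CahillMS:17,NeedhamS:22}. In terms of Gram matrices, Step~B builds the self-adjoint matrices whose leading principal submatrices have prescribed eigenvalues~\cite{ParlettS:08}, a task which also arises in the sampling algorithm of~\cite{LeakeMV:21}.

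Our concern is the cost of Step~B. As written in~\cite{CahillFMPS:13}, it multiplies $M\times M$ matrices once per vector, and so takes on the order of $NM^3$ operations. Since $Q_n$ is essentially a Cauchy matrix, it can be applied to a vector in nearly linear time~\cite{Gerasoulis:88,GuE:95}. This lowers the cost to $NM^2$, up to logarithms. We know of no better bound in the literature, and no method that writes down each eigenbasis $U_n$ can achieve one. On the other hand, the output has only $NM$ entries.

In this paper, we show that the correct order is $NM^{\omega-1}$, up to a factor of $M^\varepsilon$. Here $\omega$ is the infimum of those $\theta$ for which $k\times k$ matrices can be multiplied in $O(k^\theta)$ operations; it is the same for all fields of characteristic zero~\cite{BurgisserCS:97}. Theorem~\ref{thm.fast} in the next section gives the upper bound, in both exact and finite-precision arithmetic. Since $\omega<2.372$~\cite{AlmanDVXXZ:25}, the cost is $O(NM^{1.372})$, and the bound $\omega\leq\frac94$ of the preprint~\cite{OpenAI:26} makes it $O(NM^{1.25+\varepsilon})$. In Section~3, we prove the matching lower bound; see Theorem~\ref{thm.lower}. In Section~4, we pass from a frame back to its eigensteps equally quickly; see Theorem~\ref{thm.inverse}.

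The upper bound uses the notion of displacement rank~\cite{KailathKM:79}: a product of $k$ consecutive $Q_n$'s is a Cauchy-like matrix of displacement rank at most $k$. That such matrices can be handled with fast matrix multiplication was shown in~\cite{BostanJS:08,BostanJMS:17}; see also~\cite{KhichaneN:26}. This does not by itself suffice, because displacement generators do not determine the entries at which two nodes coincide. Such coincidences are forced for tight frames and can occur in complicated patterns in general, so we develop a representation that accounts for all of them.

The significance of these results is that, at bounded redundancy $N/M$, any frame of a given spectrum and set of lengths can be built from its parameters in essentially the time needed to compute its frame operator. Taking $M=N$ and passing to Gram matrices, every self-adjoint $N\times N$ matrix whose leading principal submatrices have prescribed eigenvalues can likewise be built in $O(N^{\omega+\varepsilon})$ operations.

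\section{Constructing frame elements in matrix multiplication time}

By an \textit{operation} we mean an addition, subtraction, multiplication, division, comparison or square root of real numbers, or the writing of one output. This section is concerned with the following result.

\begin{theorem}
\label{thm.fast}
For every $\varepsilon>0$, there are deterministic algorithms with the following properties.
\begin{itemize}
\item[\textup{(i)}] Given any eigensteps and any vectors $z_{n;r}$ as in Step~B.3, the sequence $F$ of the Eigenstep Theorem is computed in $O(NM^{\omega-1+\varepsilon})$ operations. Given $F$ and its eigensteps, the $z_{n;r}$'s are recovered at the same cost.
\item[\textup{(ii)}] Suppose the eigensteps are multiples of $2^{-L}$ in $[0,1]$, and each $z_{n;r}$ is given as the normalization of a vector whose real and imaginary parts are $L$-bit integers. Then every entry of $F$ is computed to within $2^{-L}$ in $NM^{\omega-1+\varepsilon}(L+\log N)^{O(1)}$ bit operations.
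\end{itemize}
\end{theorem}

Part~(ii) also handles real eigensteps in $[0,1]$, in the sense of backward error. Rounding them down to multiples of $2^{-L}$ preserves interlacing, moves each $\lambda_m$ by at most $2^{-L}$, and moves each $\mu_n$ by at most $M2^{-L}$.

We also note that Step~A does not add to the order of the cost. For feasible data with nonincreasing $\mu_n$'s, it is shown in~\cite{FickusMPS:13} that all eigensteps arise as follows. For $n=N,\dotsc,2$, set $\lambda_{n-1;k}:=0$ when $k\geq n$, and for $k=\min\set{M,n-1},\dotsc,1$ choose $\lambda_{n-1;k}$ between
\begin{align*}
&\max\Bigl\{\lambda_{n;k+1},\ \sum_{m=k}^M\lambda_{n;m}-\sum_{m=k+1}^M\lambda_{n-1;m}-\mu_n\Bigr\}\quad\text{and}\\
&\min\Bigl\{\lambda_{n;k},\ \min_{l\leq k}\Bigl(\,\sum_{m=l}^{n-1}\mu_m-\sum_{m=l+1}^k\lambda_{n;m}-\sum_{m=k+1}^M\lambda_{n-1;m}\Bigr)\Bigr\},
\end{align*}
where $\lambda_{n;M+1}:=0$. The expression in the inner minimum is a function of $l$ plus a function of $k$. Running sums and running minima thus give all these bounds in $O(MN)$ operations.

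For the rest of the paper, fix $\theta\in(\omega,\omega+\varepsilon)$, noting that $\theta>2$, and let $\tO$ hide powers of $\log2M$. We use the standard fact that polynomials of degree $O(d)$ can be multiplied, divided, evaluated at $d$ points, and interpolated, with a bounded number of derivatives per point, in $d\log^{O(1)}(2d)$ operations~\cite{GathenG:13}.

Our basic tool is a fast product. Let $\kappa_0(t)$ be $1$ at $t=0$ and $0$ elsewhere. For $e=1,2$, let $\kappa_e(t):=t^{-e}$ for $t\neq0$, and $\kappa_e(0):=0$. Given nonincreasing $\beta,\gamma\in\bbR^M$ and matrices $X,Y\in\bbK^{M\times k}$, define the $M\times M$ matrix
\begin{equation*}
C_e^{\beta,\gamma}(X,Y)(i,j):=\kappa_e(\gamma_j-\beta_i)\,(XY^*)(i,j).
\end{equation*}
Its adjoint is $(-1)^eC_e^{\gamma,\beta}(Y,X)$. The next two lemmas allow arbitrary repetitions within and between $\beta$ and $\gamma$. Their proofs do not involve frames, and are given in the appendices.

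\begin{lemma}
\label{lem.exact}
If $k\leq M$, $e\in\set{0,1,2}$ and $X,Y,Z\in\bbK^{M\times k}$, then $C_e^{\beta,\gamma}(X,Y)Z$ can be computed in $\tO(Mk^{\theta-1})$ operations.
\end{lemma}

\begin{lemma}
\label{lem.approximate}
In Lemma~\ref{lem.exact}, let $P\geq\log_2(2M)$ be an integer, and suppose all data are multiples of $2^{-P}$, with $\beta,\gamma\in[0,1]^M$ and the entries of $X,Y,Z$ bounded by $2^P$. Then the product can be computed to within $2^{-P}$ in $Mk^{\theta-1}P^{O(1)}$ bit operations. The same holds when $\kappa_e$ is replaced by the function equal to $\log\abs t$ for $t\neq0$ and to $0$ at $t=0$.
\end{lemma}

We apply these to products of consecutive $Q_n$'s. For $0\leq a<b\leq N$, let $F_{ab}:=[f_{a+1}\ \cdots\ f_b]$ and
\begin{equation*}
Q_{ab}:=U_a^*U_b^{}=Q_a\cdots Q_{b-1},\qquad X_{ab}:=U_a^*F_{ab}^{},\qquad Y_{ab}:=U_b^*F_{ab}^{}.
\end{equation*}
Write $C_e^{a,b}$ for $C_e^{\beta,\gamma}$ when $\beta$ and $\gamma$ are the diagonals of $D_a$ and $D_b$. Call a position $(i,j)$ of $Q_{ab}$ \textit{tied} if $\lambda_{a;i}=\lambda_{b;j}$. Since $S_b-S_a=F_{ab}^{}F_{ab}^*$, we have
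\begin{equation}
\label{eq.displacement}
Q_{ab}D_b-D_aQ_{ab}=U_a^*(S_b-S_a)U_b^{}=X_{ab}^{}Y_{ab}^*.
\end{equation}
Thus $Q_{ab}=C_1^{a,b}(X_{ab},Y_{ab})+E_{ab}$, where $E_{ab}$ consists of the tied entries of $Q_{ab}$. Equation~\eqref{eq.displacement} says nothing about these entries, so we record them separately.

\begin{definition}
A \textit{description} of $[a,b]$ is a tuple $(X_{ab},Y_{ab},J,A,B)$ such that
\begin{equation*}
E_{ab}=J+C_0^{a,b}(A,B),
\end{equation*}
where $J$ is a $0$-$1$ matrix supported on tied positions, with at most one $1$ in each row and column. Its \textit{width} is the common number of columns of $A$ and $B$. The matrix $J$ is stored as a list of positions.
\end{definition}

In~\eqref{eq.Qn}, the first term is supported on untied positions and the second on tied ones. The $h_r$'s lie in distinct eigenspaces of $D_n$. So with $h:=\sum_rh_r$, a description of $[n,n+1]$ of width one is
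\begin{equation}
\label{eq.leaf}
(x_n,\ y_n,\ J_n,\ -h,\ J_n^*h).
\end{equation}
The next result shows that descriptions can be merged.

\begin{lemma}
\label{lem.merge}
Let $(X,Y,J,A,B)$ describe $[a,b]$ and let $(X',Y',J',A',B')$ describe $[b,c]$. Then $[a,c]$ is described by
\begin{equation}
\label{eq.merge}
\Bigl(\,[\,X\ \ Q_{ab}X'\,],\quad[\,Q_{bc}^*Y\ \ Y'\,],\quad JJ',\quad[\,A\ \ \ E_{ab}A'\ \ -C_2^{a,b}(X,Y)X'\,],\quad[\,J'^*B\ \ B'\ \ Y'\,]\,\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first two entries are $U_a^*F_{ac}^{}$ and $U_c^*F_{ac}^{}$. Let $C:=C_1^{a,b}(X,Y)$ and $C':=C_1^{b,c}(X',Y')$, so that $Q_{ac}=(C+E_{ab})(C'+E_{bc})$. The products $CE_{bc}$ and $E_{ab}C'$ vanish at tied positions, while $E_{ab}E_{bc}$ is supported on them. Since $E_{ab}$ and $J'$ only connect equal eigenvalues,
\begin{equation*}
E_{ab}E_{bc}=JJ'+C_0^{a,b}(A,B)J'+E_{ab}C_0^{b,c}(A',B')=JJ'+C_0^{a,c}(A,J'^*B)+C_0^{a,c}(E_{ab}A',B').
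\end{equation*}
It remains to find the tied entries of $CC'$. If $\lambda_{a;i}=\lambda_{c;l}=t$, then
\begin{equation*}
(CC')(i,l)=\sum_{j:\,\lambda_{b;j}\neq t}\frac{(XY^*)(i,j)}{\lambda_{b;j}-t}\,\frac{(X'Y'^*)(j,l)}{t-\lambda_{b;j}}=-\bigl(C_2^{a,b}(X,Y)X'Y'^*\bigr)(i,l).
\end{equation*}
These entries form the matrix $C_0^{a,c}(-C_2^{a,b}(X,Y)X',Y')$. Adding it to $E_{ab}E_{bc}$ gives~\eqref{eq.merge}.
\end{proof}

Before proving Theorem~\ref{thm.fast}, we give an example showing the role of the $C_2$ term.

\begin{example}
Consider the following member of the family of eigensteps for $3\times5$ UNTFs found in~\cite{CahillFMPS:13}:
\begin{equation*}
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\\hline
\lambda_{n;3}&0&0&0&1/3&2/3&5/3\\
\lambda_{n;2}&0&0&1/2&1&5/3&5/3\\
\lambda_{n;1}&0&1&3/2&5/3&5/3&5/3
\end{array}
\end{equation*}
The eigenvalue $1$ is present at $n=1$, absent at $n=2$, and present again at $n=3$. Position $(1,2)$ of $Q_{13}$ is therefore tied, although the tied entries of $Q_1$ and $Q_2$ contribute nothing to it. Taking $z_r=\delta_{i_r}$ throughout, \eqref{eq.vw} gives
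\begin{equation*}
x_1=\bigl(\tfrac12,\tfrac{\sqrt3}2,0\bigr),\qquad y_1=\bigl(\tfrac{\sqrt3}2,\tfrac12,0\bigr),\qquad x_2=\bigl(\tfrac{\sqrt7}{6\sqrt3},\tfrac{\sqrt7}6,\tfrac{2\sqrt5}{3\sqrt3}\bigr),\qquad y_2(2)=\tfrac34.
\end{equation*}
The $C_2$ term of~\eqref{eq.merge} supplies the missing entry:
\begin{equation*}
Q_{13}(1,2)=-x_1(1)\biggl(\,\sum_{j=1}^3\frac{y_1(j)x_2(j)}{(\lambda_{2;j}-1)^2}\biggr)y_2(2)=-\frac12\cdot\frac{2\sqrt7}3\cdot\frac34=-\frac{\sqrt7}4.
\end{equation*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.fast}]
(i) For each $n$, Step~B.1 merges two sorted lists. The numbers~\eqref{eq.vw} are found by evaluating $\prod_r(t-\beta_r)$, $\prod_r(t-\gamma_r)$ and their derivatives at $2R$ points. As the $z_r$'s have disjoint supports, \eqref{eq.leaf} costs $\tO(M)$ operations.

Divide $[0,N]$ into $\lceil N/M\rceil$ intervals of length at most $M$. Within each, merge adjacent descriptions in pairs, in at most $\lceil\log_2M\rceil$ rounds. After $l$ rounds, each description covers at most $k:=2^l$ steps, and by~\eqref{eq.merge} and induction it has width at most $(l+1)k$. Cut the matrices $A,B,A',B'$ into pieces of at most $k$ columns. A merge in the next round then consists of $O((l+1)^2)$ uses of Lemma~\ref{lem.exact}, along with additions and rearrangements of rows. That round has at most $M/k$ merges, and so costs
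\begin{equation*}
\frac Mk\,\tO(Mk^{\theta-1})=\tO(M^2k^{\theta-2})\leq\tO(M^\theta).
\end{equation*}

We now have a description of each interval $[a,b]$ of our division, from which we form $Q_{ab}$ explicitly in $\tO(M^\theta)$ operations. Going through these intervals from left to right, we compute
\begin{equation}
\label{eq.top level}
F_{ab}=U_aX_{ab},\qquad U_b=U_aQ_{ab}.
\end{equation}
The total cost is $\tO(NM^{\theta-1})=O(NM^{\omega-1+\varepsilon})$.

To recover the $z_{n;r}$'s from $F$, we use a recursive procedure that takes $X_{ac}$ and returns a description of $[a,c]$. If $c=a+1$, then $X_{ac}=x_a$, whose components in the eigenspaces of $D_a$ give the $z_{a;r}$'s and hence~\eqref{eq.leaf}. Otherwise, split the interval at the point $b$ used above. The first $b-a$ columns of $X_{ac}$ are $X_{ab}$, and so yield a description of $[a,b]$. Applying $Q_{ab}^*$ to the other columns gives $X_{bc}$, which yields a description of $[b,c]$. We then merge the two. Running this on each interval of our division in turn, with input $U_a^*F_{ab}^{}$, has the same cost as before.

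(ii) We run the same algorithm in fixed-point arithmetic with $P$ fractional bits, using Lemma~\ref{lem.approximate} in place of Lemma~\ref{lem.exact}. The eigensteps are exact, so all ties and all matrices $J$ are found exactly. The operator norm of $F$ is at most $1$.

By~\eqref{eq.vw}, the numbers $\log v_r$ and $\log w_r$ are obtained from the logarithmic case of Lemma~\ref{lem.approximate} with $k=1$. Since $v_r,w_r\leq\norm{f_{n+1}}\leq1$, exponentiating gives $v_r$ and $w_r$ with error $O(2^{-P})$. To find $z_r$ and $\sigma_r$ we normalize nonzero integer data, and to find $h_r$ we divide by a number that is at least $1$. Thus~\eqref{eq.leaf} is obtained with error $O(2^{-P})$.

We next bound the exact descriptions. The matrices $X_{ab}$ and $Y_{ab}$ have norm at most $1$. So does $E_{ab}$, being a direct sum of submatrices of a unitary matrix. Also, $\norm{C_2^{a,b}(X_{ab},Y_{ab})}\leq M4^L$ and $\norm h^2\leq2M$. By induction on~\eqref{eq.merge}, every column of every $A$ and $B$ has norm at most $2M4^L$. Now, each entry of~\eqref{eq.merge} or of $Q_{ab}$ is a polynomial of degree at most three in the entries of the given descriptions and their conjugates. It has $M^{O(1)}$ terms, with coefficients bounded by $4^L$. As long as the error is at most $1$, a round therefore multiplies it by at most $2^{O(L+\log M)}$, and adds at most $M^{O(1)}2^{-P}$ to it.

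There are $O(\log2M)$ rounds. Some $P=O((L+\log N)\log2M)$ thus gives each $X_{ab}$ and $Q_{ab}$ in~\eqref{eq.top level} to within $2^{-L}/(10N)$ in norm. Since the exact $Q_{ab}$'s are unitary, the errors in~\eqref{eq.top level} grow only linearly in the number of intervals, and the result follows.
\end{proof}

\section{The necessity of matrix multiplication}

We now show that the exponent in Theorem~\ref{thm.fast}(i) cannot be lowered. Consider the simplest choice $z_r=\delta_{i_r}$ in Step~B.3. Since $\lambda_{n;m}=0$ for $m>n$, we have $i_r,j_r\leq n+1$, and so $Q_n$ fixes $\delta_m$ for $m>n+1$. The resulting $F$ is thus real and upper triangular. Our bound applies to every algorithm whose output has this form. The algorithm may depend arbitrarily on $M$ and $N$, use any real constants, and branch on comparisons.

\begin{theorem}
\label{thm.lower}
There is an absolute constant $c>0$ such that the following holds for all $M\geq6$ and $N\geq3M$. Any algorithm that takes the eigensteps of an $M\times N$ UNTF and returns a real upper triangular $F$ with those eigensteps uses at least $cNM^{\omega-1}$ operations on some input.
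\end{theorem}

When $18\leq M\leq N<3M$, applying this in dimension $\lfloor N/3\rfloor$ and padding the spectra with zeros gives the same worst-case bound for Step~B, with a smaller constant. We stress that Theorem~\ref{thm.lower} concerns exact computation from eigensteps. It is not a lower bound on bit complexity, nor on methods such as those of~\cite{DaviesH:00,DhillonHST:05}, which do not control the eigensteps.

For a finite set of real polynomials, let $\calL$ denote the least number of multiplications needed to compute them when linear combinations with constant coefficients are free. We need two classical facts.
\begin{itemize}
\item[(a)] The set of all first partial derivatives of a polynomial $g$ has $\calL\leq3\calL(g)$. This is the theorem of Baur and Strassen~\cite{BaurS:83}.
\item[(b)] For $m\geq2$, the entries of $p$ products of $m\times m$ matrices in independent variables have $\calL\geq\frac12pm^\omega$. Indeed, the rank of a bilinear map is at most $2\calL$~\cite[Chapter~14]{BurgisserCS:97}, and this rank is at least $pm^\omega$ by Sch\"onhage's asymptotic sum inequality~\cite{Schonhage:81}.
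\end{itemize}
We also use Strassen's device of truncating power series~\cite{Strassen:73}; see~\cite{BurgisserKL:91} for other reductions of matrix multiplication to problems in linear algebra. The idea here is that $\Tr(S_n^2)$ is quadratic in the input, so its third-order Taylor terms must cancel. This cancellation computes about $N/M$ independent matrix products.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Suppose the algorithm always uses at most $s$ operations. Since it writes its output, $s\geq MN$. Let $p:=\lfloor N/M\rfloor-2$ and $N':=(p+1)M$, so that $p\geq N/(4M)$ and $N'\leq N-M$.

We begin by choosing a family of inputs. Consider the affine space of arrays $\set{\lambda_{n;m}}_{n\leq N'}$ with $\lambda_{n;m}=0$ for $m>n$ and $\sum_m\lambda_{n;m}=n$. Let $\calU$ be the open subset on which all interlacing inequalities are strict, except for those between two prescribed zeros, and on which
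\begin{equation}
\label{eq.nearly tight}
\abs{\lambda_{jM;m}-j}<\tfrac12\qquad\forall j=1,\dotsc,p+1,\quad m=1,\dotsc,M.
\end{equation}
This set is nonempty. A strictly interlacing array is obtained by raising, at step $n$, the entries $2,\dotsc,\min\set{n,M}$ by tiny amounts and the first entry by the rest of $1$. A suitable convex combination of it with the eigensteps of $p+1$ successive orthonormal bases lies in $\calU$.

Each array in $\calU$ extends to the eigensteps of a UNTF. To see this, realize it by $N'$ unit vectors. By~\eqref{eq.nearly tight}, $\frac NM\rmI-S_{N'}$ is positive definite, and its trace is $N-N'\geq M$. By the Schur-Horn Theorem, it is the frame operator of $N-N'$ unit vectors. Now take a full-dimensional simplex in $\calU$, extend its vertices, and interpolate affinely. Since eigensteps form a convex set, this gives an affine family of valid inputs.

On some open ball in this simplex, the algorithm follows a single branch and all quantities it computes are analytic. Indeed, at each comparison, division or square root, the relevant analytic function either vanishes identically or has constant nonzero sign on a smaller ball. Fix the spectra with $n\leq M$ at their values at the center of the ball. This leaves $pM(M-1)$ free parameters. Let $\Phi$ denote the first $N'$ columns of the output, as a function of these parameters.

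The first $M$ columns of $\Phi$ are constant. For if $n<M$, then $S_n$ has $n$ simple positive eigenvalues, and by triangularity its kernel is spanned by $\delta_{n+1},\dotsc,\delta_M$. The length of the component of $f_{n+1}$ in each eigenspace is prescribed, and its component in the kernel is a multiple of $\delta_{n+1}$. So there are only finitely many possibilities for $f_1,\dotsc,f_M$, and $\Phi$ is continuous.

Group the other columns into $M\times M$ blocks $\Phi_1,\dotsc,\Phi_p$, with values $G_1,\dotsc,G_p$ at the center. Each $G_i$ is invertible, since $G_i^{}G_i^\rmT=S_{(i+1)M}-S_{iM}$ is positive definite by~\eqref{eq.nearly tight}. As the columns are unit vectors, the derivative of $\Phi$ at the center takes values in
\begin{equation*}
\calT:=\set{\xi=(\xi_1,\dotsc,\xi_p)\in(\bbR^{M\times M})^p:\ G_i^\rmT\xi_i^{}\text{ has zero diagonal for all }i},
\end{equation*}
which has dimension $pM(M-1)$. This derivative is injective, because the parameters are simple eigenvalues and so are smooth functions of $\Phi$. After an affine change of parameters, we may therefore write
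\begin{equation*}
\Phi_i(\xi)=G_i+\xi_i+\eta_i(\xi)+\zeta_i(\xi)+O(\norm\xi^4),\qquad\xi\in\calT,
\end{equation*}
where $\eta_i$ and $\zeta_i$ are homogeneous of degrees two and three. For each operation, the Taylor terms of degree at most three of its result are obtained from those of its operands with $O(1)$ multiplications. So the entries of all the $\eta_i$'s and $\zeta_i$'s together have $\calL=O(s)$.

Let $\Delta_i(\xi):=G_i^{}\xi_i^\rmT+\xi_i^{}G_i^\rmT$. For $j=1,\dotsc,p$, the terms of degrees one, two and three in $S_{(j+1)M}=S_M+\sum_{i\leq j}\Phi_i^{}\Phi_i^\rmT$ are
\begin{equation*}
\sum_{i\leq j}\Delta_i,\qquad
\sum_{i\leq j}(\xi_i^{}\xi_i^\rmT+G_i^{}\eta_i^\rmT+\eta_i^{}G_i^\rmT),\qquad
\sum_{i\leq j}(\xi_i^{}\eta_i^\rmT+\eta_i^{}\xi_i^\rmT+G_i^{}\zeta_i^\rmT+\zeta_i^{}G_i^\rmT).
\end{equation*}
The squared Frobenius norm of this matrix is $\sum_m\lambda_{(j+1)M;m}^2$, a polynomial of degree at most two in $\xi$. Its cubic term thus vanishes. Summing over $j$, we find that
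\begin{equation*}
g(\xi):=\sum_{j=1}^p\Bigl\langle\sum_{i\leq j}\Delta_i(\xi),\sum_{i\leq j}\xi_i^{}\xi_i^\rmT\Bigr\rangle
\end{equation*}
equals a linear form in $\zeta$ plus a bilinear form in $(\xi,\eta)$. The latter needs at most $pM^2\leq s$ multiplications. Hence $\calL(g)=O(s)$, and by~(a) the same holds for the gradient of $g$.

We now restrict this gradient to $\calT_0:=\set{\xi\in\calT:\Delta_i(\xi)=0\text{ for all }i}$. At $\xi\in\calT_0$, the derivative of $g$ in the direction $\xi'\in\calT$ is
\begin{equation}
\label{eq.gradient}
\sum_{i=1}^p\ip{T_i(\xi')}{\xi_i^{}\xi_i^\rmT},\qquad T_i(\xi'):=\sum_{j\geq i}\sum_{i'\leq j}\Delta_{i'}(\xi').
\end{equation}
The passage from $(\Delta_i)_{i=1}^p$ to $(T_i)_{i=1}^p$ is invertible. Since $G_i$ is invertible, $\Delta_i$ would range over all symmetric matrices if $\xi_i'$ were unconstrained. As $\calT$ has codimension $pM$, the tuples $(T_i(\xi'))_{i=1}^p$ fill a subspace of codimension at most $pM$ among all $p$-tuples of symmetric matrices. So every entry of every $\xi_i^{}\xi_i^\rmT$ is a linear combination of the quantities~\eqref{eq.gradient} and at most $pM$ particular entries. Each of the latter costs $M$ multiplications. Thus the matrices $\xi_i^{}\xi_i^\rmT$ together have $\calL=O(s)$ on $\calT_0$.

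Writing $\xi_i=G_iK_i$, the condition $\Delta_i=0$ says that $K_i$ is skew-symmetric, and then $K_i^2=-G_i^{-1}\xi_i^{}\xi_i^\rmT G_i^{-\rmT}$. On $\calT_0$, the $K_i$'s range independently over subspaces of codimension at most $M$ in the skew-symmetric matrices. An arbitrary skew-symmetric $\hat K_i$ therefore splits linearly as $K_i+\Omega_i$, where $\Omega_i$ is supported on a fixed set of at most $2M$ positions. The correction in
\begin{equation*}
\hat K_i^2=K_i^2+K_i\Omega_i+\Omega_i\hat K_i
\end{equation*}
costs $O(M^2)$ multiplications. So the squares of $p$ independent skew-symmetric matrices have $\calL=O(s)$.

Finally, let $m:=\lfloor M/3\rfloor\geq\max\set{2,M/4}$. For $m\times m$ matrices $A$ and $B$, the square of
\begin{equation*}
\begin{bmatrix}0&A&0\\-A^\rmT&0&B\\0&-B^\rmT&0\end{bmatrix}
\end{equation*}
has $AB$ as its upper right block. By~(b), $pm^\omega=O(s)$, which is the claim.
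\end{proof}

\section{Recovering eigensteps from frame elements}

Theorem~\ref{thm.fast}(i) recovers the vectors $z_{n;r}$ once the eigensteps of $F$ are known. Here we find the eigensteps themselves. They are roots of polynomials, so we seek approximations. Diagonalizing each $S_n$ separately costs about $NM^\omega$, and the following result saves a factor of $M$.

\begin{theorem}
\label{thm.inverse}
For every $\varepsilon>0$, there is a randomized algorithm which, given an $M\times N$ matrix $F$ with $\norm F\leq1$, returns all of its eigensteps to within $2^{-L}$. The expected number of bit operations is $NM^{\omega-1+\varepsilon}(L+\log N)^{O(1)}$.
\end{theorem}

We use the following result of~\cite{BanksGKS:23,Shah:25}. Given a self-adjoint $m\times m$ matrix $A$ with $\norm A\leq1$, and given $\delta>0$, a randomized algorithm finds a real diagonal $D$ and a matrix $U$ with $\norm{U^*U-\rmI}\leq\delta$ and $\norm{A-UDU^*}\leq\delta$. It succeeds with probability at least $\frac12$ and takes $m^\theta\log^{O(1)}(m/\delta)$ bit operations. The residuals can be checked by matrix multiplication, so we may repeat it until it succeeds. Such a $U$ is within $\delta$ of a unitary matrix.

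An \textit{instance} of order $m$ and length $k$ is a pair $(A,X)$, where $A$ is a self-adjoint $m\times m$ matrix and $X$ is $m\times k$. To solve it is to approximate the spectra of $A_j:=A+X_j^{}X_j^*$ for $j=1,\dotsc,k$, where $X_j$ consists of the first $j$ columns of $X$. A \textit{compression} of it is an instance $(V^*AV,V^*X)$ with $V^*V=\rmI$. The next lemma shows that each half of the spectrum is captured by a compression of about half the order. Its proof is a Rayleigh-Ritz argument on a rational Krylov space in the sense of~\cite{Ruhe:84}.

\begin{lemma}
\label{lem.split}
Let $(A,X)$ be an instance with $\norm A,\norm X\leq2$, and let $\delta\leq1/m$ be smaller than a suitable absolute constant. In an expected $(m+k)^\theta\log^{O(1)}(k/\delta)$ bit operations, one can compute a real $\tau$ and two instances $(A^\pm,X^\pm)$ of order at most $m/2+qk$, where $q=O(\log^2(1/\delta))$, with the following properties. Each is within $O(\delta)$ of a compression of $(A,X)$. For all $i$ and $j$, the $i$th largest eigenvalues $\lambda$ of $A_j$ and $\lambda^+$ of $A_j^+$ satisfy
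\begin{equation*}
\max\set{\lambda,\tau}=\max\set{\lambda^+,\tau}+O(\delta),
\end{equation*}
where $\lambda^+:=-\infty$ if $i$ exceeds the order of $A^+$. The symmetric statement holds for $A_j^-$, with minima and $i$th smallest eigenvalues.
\end{lemma}

\begin{proof}
Changing an instance by $O(\delta)$ moves all eigenvalues by $O(\delta)$. After an approximate diagonalization, we may thus assume that $A=D$ is diagonal. Let $\tau$ be a median of its entries, and let $\Pi$ project onto the coordinates where $D\leq\tau$. Inverses below are taken on the range of $\Pi$.

Let $u$ be a unit eigenvector of some $A_j$ with eigenvalue $\tau+t$, where $t\geq\delta$. Then $((\tau+t)\rmI-D)u=Xy$ for some $y$ with $\norm y=O(1)$. Let $t_0$ be the power of two with $t_0/2<t\leq t_0$. Expanding in a geometric series gives
\begin{equation}
\label{eq.Krylov}
\Pi u=\frac1{t_0}\sum_{\alpha=1}^\infty\Bigl(1-\frac t{t_0}\Bigr)^{\alpha-1}Z_{t_0,\alpha}\,y,\qquad Z_{t_0,\alpha}:=t_0^\alpha\bigl((\tau+t_0)\rmI-D\bigr)^{-\alpha}\Pi X,
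\end{equation}
where $\norm{Z_{t_0,\alpha}}\leq\norm X$. There are $O(\log(1/\delta))$ possible values of $t_0$, and $O(\log(1/\delta))$ terms of~\eqref{eq.Krylov} give accuracy $\delta^2$. Let $K$ consist of the columns of all these $Z_{t_0,\alpha}$'s, along with the at most $m/2$ coordinate vectors in the kernel of $\Pi$. Then $K$ has at most $m/2+qk$ columns, and every such $u$ is within $\delta^2$ of $Kc$ for some $c$ with $\norm c=O(1/\delta)$.

Approximately diagonalize $KK^*$, obtaining an approximation to a unitary $\hat U$ with $\norm{KK^*-\hat U\hat D\hat U^*}\leq\delta^6$. Let $r$ be the smaller of the two dimensions of $K$, and let $\calV$ be the span of the columns of $\hat U$ that belong to the $r$ largest entries of $\hat D$. As $KK^*$ has rank at most $r$, the other entries of $\hat D$ are at most $\delta^6$. The component of $K$ orthogonal to $\calV$ therefore has norm $O(\delta^3)$, and each $u$ is within $O(\delta^2)$ of $\calV$. Let $(A^+,X^+)$ be the compression to $\calV$, which we compute to within $\delta$.

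If the $i$th largest eigenvalue $\lambda$ of $A_j$ is at least $\tau+\delta$, then every unit vector in the span of the first $i$ eigenvectors is within $O(\sqrt m\,\delta^2)=O(\delta)$ of $\calV$. Projecting this span into $\calV$, the Courant-Fischer Theorem gives $\lambda^+\geq\lambda-O(\delta)$. The same theorem gives $\lambda^+\leq\lambda+O(\delta)$ in all cases, which proves the claim for $A^+$. For $A^-$, apply the same argument to $-D$ and $-A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.inverse}]
Divide $[0,N]$ into $\lceil N/M\rceil$ intervals $[a,b]$ of length at most $M$, and compute each $S_a$ with one matrix product per interval. It suffices to solve each instance $(S_a,F_{ab})$ in $M^\theta(L+\log N)^{O(1)}$ expected bit operations.

We proceed recursively. An instance of length one is solved by diagonalizing $A_1$. Otherwise, split $X=[X'\ X'']$ into halves, and apply Lemma~\ref{lem.split} to both $(A,X')$ and $(A+X'X'^*,X'')$. Solve the four resulting instances, and combine their solutions by means of $\lambda=\max\set{\lambda,\tau}+\min\set{\lambda,\tau}-\tau$.

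The recursion has depth $\lceil\log_2M\rceil$. Exact splitting and compression preserve the conditions $A\geq0$ and $A+XX^*\leq\rmI$, which hold initially. Errors in the instances, and errors in their solutions, are multiplied by at most a constant and increased by $O(\delta)$ at each level. Taking $\delta:=2^{-L}(2M)^{-C}$ for a large constant $C$ therefore keeps all norms below $2$ and the final error below $2^{-L}$.

At depth $l$ there are at most $4^l$ instances, each of length at most $2M/2^l$. By induction, each has order at most $(1+2ql)M/2^l$. As $\theta>2$, the work at this depth is at most
\begin{equation*}
4^l(M/2^l)^\theta(L+\log N)^{O(1)}\leq M^\theta(L+\log N)^{O(1)}.
\end{equation*}
Summing over $l$ gives the result.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem.exact}}

\noindent
First let $e=0$. For each value common to $\beta$ and $\gamma$, occurring on index sets $I$ and $I'$, we must compute $X_I^{}Y_{I'}^*Z_{I'}^{}$, where subscripts select rows. Let $m:=\max\set{\abs I,\abs{I'}}$. If $m\geq k$, we compute $X_I^{}(Y_{I'}^*Z_{I'}^{})$ in $O(mk^{\theta-1})$ operations. If $m<k$, we compute $(X_I^{}Y_{I'}^*)Z_{I'}^{}$ in $O(km^{\theta-1})\leq O(mk^{\theta-1})$ operations. The $m$'s sum to at most $2M$, which settles this case.

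Now let $e\in\set{1,2}$. Write $x_i,y_j,z_j$ for the rows of $X,Y,Z$, and consider the $k\times k$ rational matrix
\begin{equation*}
G(t):=\sum_j\frac{y_j^*z_j^{}}{t-\gamma_j}.
\end{equation*}
If $\gamma_j\neq\beta_i$, then $(t-\gamma_j)^{-1}=-\sum_{\alpha\geq1}(t-\beta_i)^{\alpha-1}(\gamma_j-\beta_i)^{-\alpha}$ near $\beta_i$. The terms with $\gamma_j=\beta_i$ contribute only to the residue there. So row $i$ of the desired product is minus the coefficient of $(t-\beta_i)^{e-1}$ in the Laurent series of $x_iG(t)$ at $\beta_i$.

We may assume that no value occurs more than $k$ times in either list. If a value of $\gamma$ occupies a set $I'$ with $\abs{I'}>k$, we keep $k$ copies of it and replace $(Y_{I'},Z_{I'})$ by $(\rmI,Y_{I'}^*Z_{I'}^{})$, which does not change $G$. If a value of $\beta$ occupies a set $I$ with $\abs I>k$, we keep $k$ copies, replace $X_I$ by $\rmI$, and afterwards multiply the resulting rows by $X_I$. All of this costs $O(Mk^{\theta-1})$.

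Let $d:=\lceil M/k\rceil$, and pad each list to length $kd$ using zero rows at new, distinct values. Deal the indices of each list cyclically into $k$ \textit{layers}. Equal values are consecutive and number at most $k$, so each layer holds $d$ distinct values. Let $p_l(t)$ and $q_l(t)$ be the monic polynomials whose roots are the $l$th layers of $\beta$ and $\gamma$, respectively. By interpolation, we find $k\times k$ polynomial matrices $\mathbf X$ of degree less than $3d$, and $\mathbf Y,\mathbf Z$ of degree less than $d$, such that for all $i$ and $j$ in the $l$th layers:
\begin{itemize}
\item row $l$ of $\mathbf X(t)$ is congruent to $x_i$ modulo $(t-\beta_i)^3$;
\item column $l$ of $\mathbf Y(\gamma_j)$ is $y_j^*$, and row $l$ of $\mathbf Z(\gamma_j)$ is $q_l'(\gamma_j)z_j$.
\end{itemize}
The matrix $\mathbf Y\,\diag(q_l)^{-1}\mathbf Z$ has only simple poles, with the same residues as $G$. Thus
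\begin{equation*}
G=\mathbf Y\,\diag(q_l)^{-1}\mathbf Z-\mathbf P,
\end{equation*}
where $\mathbf P$ is the polynomial part of the first term. This part is unchanged if each $1/q_l$ is replaced by $t^{-2d}$ times the polynomial quotient of $t^{2d}$ by $q_l$. So $\mathbf P$ is obtained from one product of polynomial matrices.

Next, compute $\mathbf{XY}$. Since $q_{l'}$ has simple roots, the function $p_l\,(\mathbf{XY})(l,l')/q_{l'}$ is regular at every root of $p_l$. Its Taylor coefficients of order at most two there are determined by those of order at most three of its numerator and denominator. Let $\mathbf H(l,l')$ be the polynomial of degree less than $3d$ having these same coefficients. For $i$ in layer $l$, the matrix $p_lG$ is regular at $\beta_i$, and so
\begin{equation*}
\text{row }l\text{ of }\bigl(\mathbf{HZ}-\diag(p_l)\mathbf{XP}\bigr)\equiv p_l(t)\,x_iG(t)\pmod{(t-\beta_i)^3}.
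\end{equation*}
Since $p_l$ has a simple zero at $\beta_i$, dividing by it gives the Laurent coefficients of $x_iG$ of orders $-1$, $0$ and $1$, as required.

We have used $O(1)$ products of $k\times k$ polynomial matrices of degree $O(d)$, each of which costs $\tO(k^\theta d)$ by evaluation and interpolation. We have also used $O(k^2)$ operations on scalar polynomials of degree $O(d)$. Since $kd\leq2M$, the total is $\tO(Mk^{\theta-1})$.\qed

\section{Proof of Lemma~\ref{lem.approximate}}

\noindent
The case $e=0$ of the previous proof uses only matrix products. Since $\omega$ is also the exponent over the rationals, $k\times k$ matrices of $P$-bit integers can be multiplied exactly in $k^\theta(P+\log k)^{O(1)}$ bit operations. This settles the case $e=0$. We reduce the other kernels to it, using the dyadic decomposition of the fast multipole method~\cite{GreengardR:87}.

For $l=0,\dotsc,P+1$, let $a_i^{(l)}:=\lfloor2^l\beta_i\rfloor$ and $b_j^{(l)}:=\lfloor2^l\gamma_j\rfloor$. If $\beta_i\neq\gamma_j$, then $\abs{b_j^{(l)}-a_i^{(l)}}$ is at most $1$ for $l=0$ and at least $2$ for $l=P+1$, and once it reaches $2$ it stays at least $2$. There is thus a unique $l$ for which
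\begin{equation}
\label{eq.interaction}
\abs{b_j^{(l)}-a_i^{(l)}}\geq2,\qquad\bigl|\lfloor b_j^{(l)}/2\rfloor-\lfloor a_i^{(l)}/2\rfloor\bigr|\leq1,
\end{equation}
and then $d:=b_j^{(l)}-a_i^{(l)}$ lies in $\set{\pm2,\pm3}$. If $\beta_i=\gamma_j$, there is no such $l$. This splits our matrix into $O(P)$ parts, one for each pair $(l,d)$.

Fix such a pair. The corresponding part is supported on the positions where $b_j^{(l)}=a_i^{(l)}+d$, within those rows that satisfy the second condition in~\eqref{eq.interaction}. There, $\gamma_j-\beta_i=2^{-l}d\,(1+(v_j-u_i)/d)$, where $u_i,v_j\in[0,1)$ are the fractional parts of $2^l\beta_i$ and $2^l\gamma_j$. Since $\abs{(v_j-u_i)/d}\leq\frac12$, truncating the Taylor series of the kernel after $O(P)$ terms approximates it to within $2^{-10P}$. The truncation is a combination of $O(P^2)$ monomials $u_i^\alpha v_j^{\alpha'}$, whose coefficients have size $2^{O(P)}$ and may be rounded to $O(P)$ bits.

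Each monomial contributes a matrix of type $C_0$. Its nodes are $a_i^{(l)}+d$ and $b_j^{(l)}$, the rows of $X$ are multiplied by $u_i^\alpha$ or by zero, and the rows of $Y$ are multiplied by $v_j^{\alpha'}$. All entries have $P^{O(1)}$ bits, so the product is obtained from $O(P^3)$ exact uses of the case $e=0$. Each entry of the result is a sum of $Mk\leq2^{2P}$ terms, each with error $O(2^{3P}2^{-10P})$, which gives the stated accuracy.\qed

\end{document}
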